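# Survival of the ice phase in shakti spin ice with quenched disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the artificial spin system of Shi, Nisoli and Chern, in which each plaquette of square ice receives a central island with probability f. Their simulations suggested that the ice phase of the shakti limit f = 1 extends to f < 1. However, adjacent missing islands carry quenched emergent charges, and an Imry–Ma estimate suggests that these freeze the ice once ln L ~ (1−f)^(−4/3). We find a cluster of twelve missing islands whose ground states have two opposite charges, and we prove that such clusters screen the disorder. For any a < 2 and f close to 1, exact ground states realize the whole flux range of the clean ice, up to an arbitrarily small margin. This holds with high probability up to size L = exp[(1−f)^(−a)], and at every size once certain very rare local patterns are excluded. We also prove Néel order at small f and low temperature.

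---

A geometrically frustrated magnet has an extensive manifold of ground states, and quenched disorder tends to break it up. In diluted pyrochlore ice the impurities form a spin glass [1]. In dimer models on the diluted square lattice, computations show the manifold fragmenting into finite regions [2]. Whether an ice can remain liquid at a nonzero density of impurities is therefore a delicate question, especially in two dimensions.

In this paper we address this question for an artificial spin ice. Such arrays of nanomagnets can be patterned at will [3], and randomly decimated ones have recently been fabricated [4]. The shakti array [5] is of particular interest because its ground states form a six-vertex model [6], or equivalently a dimer model [7,8]. Shi, Nisoli and Chern [9] interpolated between square and shakti ice by inserting central islands at random. From Monte Carlo simulations of small arrays they inferred a Néel solid, a glass and an ice as the filling f increases. They distinguished the ice from the glass by its zero modes, which connect macroscopically different ground states. To our knowledge none of these regimes has been established analytically for 0 < f < 1. We treat the solid and the ice, using their vertex energies.

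Label the plaquettes by (i,j), even or odd according to i+j, and measure distances in the maximum norm. Their corners are four-legged (z₄) vertices, and each side consists of two islands. Independently with probability f, a plaquette is *occupied* by a central island, vertical if the plaquette is even and horizontal if it is odd. Otherwise it is *vacant*. We write ε = 1−f.

A plaquette *owns* the two sides on which its central island ends or would end. Every side has one owner. Its midpoint is a z₃ vertex if the owner is occupied and a z₂ vertex otherwise. Measured from the lowest type, in units of δ = 0.8, the energies of Ref. [9] are as follows.

| Vertex | Types | Energies |
|---|---|---|
| z₄ | I, II, III, IV | 0, 2, 9/2, 14 |
| z₃ | I′, II′, III′ | 0, 1, 7 |
| z₂ | I″, II″ | 0, 10 |

Call a side *opposed*, w = 1, if its islands are head-to-head or tail-to-tail, and set w = 0 otherwise. Call a corner of a plaquette *broken* if its two islands both point into, or both out of, the vertex. Types I, II, III and IV have no, two opposite, two adjacent and four broken corners, respectively.

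Let plaquette P have d_P opposed sides and c_P broken corners, which together we call its *strands*. The circulation around P reverses at each strand, so d_P + c_P is even. Conversely, in a square array, any choice of sides and vertex patterns obeying this parity rule determines the side islands up to global reversal.

A z₃ vertex is of type II′ exactly when its side has w = 0. If the central island is optimally oriented, the other z₃ vertices are of type I′, with one exception. When both own sides are opposed and each half of P contains an odd number of the remaining strands, one vertex must be III′. We then set χ_P = 1, and otherwise χ_P = 0. Sharing the unit gain of each opposed side between its two plaquettes gives the energy, up to a constant, as

H = Σ_P h_P,  h_P = 1 − d_P/2 + u_P + 7χ_P + 11v_P.  (1)

Here u_P adds 1, 9/4 or 7/2 for each broken corner at a vertex of type II, III or IV. For a vacancy, v_P counts the opposed own sides; otherwise v_P = 0.

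On an open L×L array Λ we take (1) as the energy. This is a convention for the weights of edge vertices, chosen because other terminations can bias the flux [8]. For a finite set A of plaquettes, m(A) is the minimum of Σ_{P∈A} h_P over sides and vertex patterns obeying the parity rule on A.

The emergent flux out of P across a side is B = ±(w − 1/2), with + for even P. Its divergence is the charge q_P = ±(d_P − 2). Going through d_P = 0,…,4 with the parity rule shows that h_P = 0 exactly when d_P = 2 and c_P = v_P = 0. Any other plaquette is a *defect*, and

h_P ≥ 1/2,  |q_P| ≤ 2h_P.  (2)

At f = 0 the bulk ground states are the two Néel states, which have no strands. At f = 1 they are the defect-free states, which form the six-vertex manifold of Ref. [6]. That manifold realizes every uniform flux with components between −1/2 and 1/2.

We first consider small f. Throughout, C and c are positive constants independent of f and L.

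**Theorem 1.** *With Néel boundary conditions, the thermal and disorder average of the staggered magnetization of the side islands is at least 1 − C(f^(2/3) + e^(−4δ/T)), uniformly in L.*

*Proof.* We adapt the Peierls argument for random bonds [10]. Let y = max(f^(1/6), e^(−δ/T)); we may assume y ≤ 1/10. Draw each opposed side as a link between plaquette centres, and each broken corner as a link from a centre to the vertex. All degrees are even, so pairing the links at every node produces closed loops.

At a type-IV vertex, pair opposite corners. In an occupied plaquette with both own sides opposed and χ_P = 0, pair the own sides together and the other strands within each half. Pair arbitrarily elsewhere. Erasing a loop then never increases any χ_P.

Erase a loop of n plaquette-to-plaquette steps by reversing the islands it encloses and optimizing the central islands it visits. This map is at most 2ⁿ-to-one. It lowers the energy by at least a sum Σg over the steps, where

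- g = 2 for a diagonal step through a vertex (4 choices);
- g = 9/2 for a step through a type-III vertex (8 choices);
- g = 10 or −1 for a step across a z₂ or z₃ side (4 choices).

The loop therefore has probability at most min(1, 2ⁿe^(−δΣg/T)) ≤ 2ⁿy^(Σg). A plaquette owns only two sides, so by Jensen's inequality the disorder average contributes at most (y²⁰ + f/y²)^(1/2) per side crossed. The total weight per step is at most

2[4y² + 8y^(9/2) + 4(y²⁰ + f/y²)^(1/2)] ≤ 17y².

A reversed island is enclosed by some loop, which has probability at most Σ_{n≥2}(2n+2)²(17y²)ⁿ ≤ Cy⁴. ∎

The regime near f = 1 is harder. A vacancy with one side owned by another vacancy has at most one z₃ side. It is always a defect, and its cheapest state, d_P = 0, has charge ±2. The array thus contains random charges with variance of order ε² per plaquette, while a contour can carry flux only 1/2 per side.

For unit Gaussian charges in a box of side L, the largest ratio of enclosed charge to perimeter has mean of order (ln L)^(3/4) [11,12]. This Imry–Ma estimate [13], which we use only as motivation, suggests that saturated contours freeze the ice at ln L ~ ε^(−4/3). Our main result shows that this does not happen.

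**Theorem 2.** *Fix 1 < a < 2 and 0 < θ < 1/8, and let ε > 0 be sufficiently small. There is a condition on the disorder, called regularity, that is tested in windows of side at most ε^(−16) and fails in a given window with probability at most exp(−4ε^(−a)). Every regular array, of any size, has the following property.*

*For each divergence-free real field b with |b| ≤ 1/2 − θ on every side, there is an exact ground state whose flux through every straight segment of ℓ ≥ ε^(−2) sides differs from that of b by at most θℓ. These ground states all have the same charges and broken corners.*

The mechanism is the cluster in Fig. 1, which we call a *switch*.

```
 j =  2     ·   |   ·   ·
 j =  1     ·   ·   ·   —
 j =  0     —   ·   ·   ·
 j = −1     ·   ·   |   ·
      i =  −1   0   1   2
```
FIG. 1. The switch. Dots are vacancies and bars are central islands.

**Lemma 1.** *Let Z contain the 4×4 pattern of Fig. 1, its neighbours, and no other vacancy. Then m(Z) = 15, and the minimum is attained with total charge −2 and with total charge +2.*

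*Proof.* Each of the twelve vacancies has exactly one z₃ side. Each of the four occupied plaquettes has only its own two, one of which it shares with one of the four inner vacancies. Define

r_P = 1 − d_P/2 + c_P/2 + 7χ_P + (11/2)×(number of opposed z₂ sides of P).

Then Σh_P equals Σr_P plus a nonnegative surcharge for each vertex. For a vertex interior to Z, the surcharge is 1, 7/2 or 12 for type II, III or IV.

By the parity rule, r_P ≥ 0 everywhere and r_P ≥ 1 on the vacancies. An opposed z₂ side gives r_P ≥ 9/2. An occupied plaquette of the pattern also has r_P ≥ 1 unless both its own sides are opposed. In that case its inner vacancy has either an opposed z₂ side, which more than repays the saving, or a broken corner.

So each unit saved below 16 requires a broken corner in a different inner vacancy. The surcharge of the vertex repays the saving, unless a type-II vertex serves two inner vacancies. Only the central vertex can do so. Hence m(Z) ≥ 15.

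To attain this value, make the central vertex type II with broken corners in (0,0) and (1,1). Oppose the own sides of (−1,0) and (2,1), and no other side of the pattern. The energy is 2×(3/2) + 12 = 15, and the charge is 1+1−2−2 = −2.

Two lines of opposed sides leave the pattern, at (−2,0) and (3,1). Let each run anticlockwise around the surrounding ring of plaquettes, stop just before the other's entry point, and step outward to the next ring. Repeating this gives d_P = 2 everywhere outside. Finally, a quarter turn about a z₄ vertex is a symmetry of the model that exchanges even and odd plaquettes, and so reverses all charges. Applied at the centre, it gives the state of charge +2. ∎

The two states compete for the central vertex, since using both of its diagonals would make it type IV. Like the ghost spins of Ref. [1], the switch is a zero-energy degree of freedom attached to an impurity. It differs in that its *net* charge changes.

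We next organize the disorder, which we draw on the whole plane. Set

t = θ/2,  r₀ = ⌈100/t²⌉,  R = 5r₀,  κ = 23/R ≤ t/20,

γ = (2−a)/4,  η = ε^γ.

Let D, s and M be powers of two within a factor of two of ε^(−2+2γ), ε^(−8) and η^(1/2)ε^(−16), respectively. An *ℓ-box* is a square of side ℓ of the dyadic grid, and a *block* is an M-box. Constants may now depend on a and θ.

A vacancy is *lone* if no other lies within distance r₀. Otherwise it is a *seed*, and ν counts seeds. Let S(x,r) be the square of plaquettes within distance r of x. Call it *dense* if R ≤ r ≤ D and it contains at least r/R seeds. *Regions* are the connected components of the union of the dense squares, with contact at a corner counting as a connection. This covering is in the spirit of the vortex-ball construction [14]. Every seed lies in a region, and

ν(S(x,r)) ≤ r/R for 0 ≤ r ≤ D, if x lies in no region.  (3)

A connected union of dense squares containing N seeds has diameter at most 7RN. To see this, select disjoint squares greedily in order of decreasing radius. Their radii sum to at most RN, and tripling those radii covers the union.

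Fix a large constant k. An *impurity* is a component with at most k seeds of the union of the dense squares of radius at most kR. Impurities are bounded and are determined by the disorder within a bounded distance. A region with at most k seeds is an impurity, and every other impurity lies inside a region with more than k seeds.

Using independent random labels on the plaquettes, choose an optimal configuration uniformly in each impurity. Let q⁰ be the resulting charges, with q⁰ = 0 elsewhere. A *±switch* is an impurity whose only vacancies are those of Fig. 1 and whose chosen charge is ±2.

A block is *regular* if the following hold.

- **(R1)** Every D-box in it or in the eight adjacent blocks has at most ηD seeds.
- **(R2)** The regions with more than k seeds that meet it contain at most ηD seeds in total.
- **(R3)** Every ℓ-box in it, with D ≤ ℓ ≤ M, has |q⁰(box)| ≤ ηℓ.
- **(R4)** Every s-box in it contains more than ηD switches of each sign.

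The array is regular if all blocks meeting it are.

Under (R1), nearby dense squares have radius at most CηD. A chain of them with diameter between D/4 and D/2 would contain at least D/(28R) seeds, contradicting (R1). Nearby regions therefore have diameter below D/4 and at most 4ηD seeds. In particular, regularity of a block is decided in a window of side 5M.

**Lemma 2.** *For suitable k and small ε, a block is irregular with probability at most exp(−4ε^(−a)).*

*Proof.* Call two vacancies within distance r₀ a pair. Taking a maximal disjoint family shows that N seeds yield at least cN disjoint pairs. A square of side ℓ contains j disjoint pairs with probability at most (Cε²ℓ²/j)^j. Thus (R1) fails in a given box with probability at most (Cε^γ)^(cηD).

Given (R1), a region with N seeds yields cN disjoint pairs in a square of side 7RN+1, with N ≤ 4ηD. At a given position this has probability at most (Cε²N)^(cN) ≤ ε^(cγN). There are at most ε^(−32) positions. For N > k ≥ max(12, 100/(cγ)), the sum over positions is therefore at most ε^(2cγN/3). Different regions use different vacancies, so these bounds multiply. Summing over the number and sizes of the regions bounds the failure of (R2) by ε^(cγηD/3).

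The field q⁰ is bounded, has a bounded range of dependence, and is nonzero at a given plaquette with probability at most Cε². By the quarter-turn symmetry its mean is opposite on even and odd plaquettes, so q⁰(box) has mean zero. Split the box into a bounded number of classes of independent terms. Bernstein's inequality then bounds the failure of (R3) in that box by C exp[−c min(η²/ε², ηℓ)].

Well-separated positions are independently switches of a given sign, each with probability at least cε¹². An s-box thus contains at least a binomial number of them with mean cε^(−4). So (R4) fails there with probability at most exp(−cε^(−4)).

Each bound is at most C exp(−cηD). There are polynomially many boxes in 1/ε, and ηD is of order ε^(−a−γ). ∎

We will twice *complete* a partial configuration on a finite set A. Given a set K of retained plaquettes, we freeze their sides and vertices and make all other vertices type I. We also freeze to w = 0 the own sides of the lone vacancies in A∖K. We then seek values of w on the remaining sides that give d_P = 2 on A∖K.

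This is a flow problem, to which Hoffman's theorem applies [15]. Prescribe the divergence q on A and an interval for the flux on each side. A real solution exists if and only if, for every connected U ⊂ A, the charge q(U) lies between the least and greatest outflows allowed on ∂U. If the charges are integers and every interval is [−1/2,1/2] or a single value ±1/2, there is then a solution with values ±1/2.

Give each plaquette of a configuration the mass μ_P = h_P + 1 if it is a seed, and μ_P = h_P otherwise. We retain only plaquettes of positive mass, which is then at least 1/2. Let μ_K be the retained mass and U⁺ the set U together with its neighbours. Let F(U) count the frozen sides of ∂U, and F_lone(U) those owned by lone vacancies outside K. By (2),

|q(U)| + F(U) ≤ 10μ_K(U⁺) + F_lone(U).  (4)

Lone vacancies are more than r₀ apart. On a simple closed curve of n sides we therefore have

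F_lone ≤ max(2, tn/2) ≤ n/2.  (5)

If 0 < μ_K ≤ κn, then n ≥ 1/(2κ) > 4/t, and so

10μ_K + F_lone ≤ tn.  (6)

The next lemma shows that an optimal configuration cannot concentrate defects where the seeds are sparse.

**Lemma 3.** *Every optimal configuration on a finite set A has μ(A) ≤ 23ν(A). If ν(A∩S(x,r)) ≤ r/R for all r ≥ 0, then μ(S(x,r)) ≤ κr for all r ≥ 0.*

*Proof.* For the second claim, choose ρ maximizing μ(S(x,ρ)) − κρ, and write S = S(x,ρ). Retain exactly the plaquettes of positive mass outside S. By maximality,

μ_K(S(x,ρ+r)) ≤ κr for all r ≥ 0.  (7)

In particular K stays at distance at least 1/(2κ) from S. Hence every broken corner in A at a frozen vertex belongs to a retained plaquette.

We check that a completion exists. If U⁺ misses S, the original configuration satisfies all constraints on U and ∂U. Otherwise let n be the length of the outer boundary of U. Then U⁺ ⊂ S(x,ρ+n), so μ_K(U⁺) ≤ κn by (7). Apply (5) to each inner boundary curve. To the outer curve apply (6), or (5) if μ_K(U⁺) = 0. Then (4) gives |q(U)| + F(U) ≤ |∂U|/2, which suffices.

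The completion has the original energy outside S. Inside S it costs at most 22 per seed and nothing elsewhere. Optimality therefore gives μ(S) ≤ 23ν(A∩S) ≤ κρ, so the maximum is not positive. The same exchange with S ⊃ A and K empty proves the first claim. ∎

*Proof of Theorem 2.* Since h_P ≥ 0, every configuration on Λ has

H ≥ Σ_Z m(Z∩Λ),  (8)

where Z runs over the regions. We construct states attaining this bound.

We begin by choosing the charges. In each region that is an impurity contained in Λ, take the configuration already chosen. In every other Z∩Λ, take any optimal configuration. By Lemma 3 and (R1), every D-box has mass at most CηD.

The resulting charges q differ from q⁰ only in regions that have more than k seeds or cross the edge of Λ. There both fields have total absolute charge at most 46 per seed. By (R1) and (R2), such regions contribute at most Cηℓ to an ℓ-box with D ≤ ℓ ≤ M. With (R3), each such box in Λ has |q(box)| ≤ Cηℓ.

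Now move along each row of blocks contained in Λ. Reverse switches, each of which changes the charge by ±4, so that the running sum of block charges stays in [−2,2]. At most CηM reversals are needed per block.

A block has (M/s)² ≥ cη^(1/2)M boxes of side s. By (R2) and (R4), each contains switches of both signs that are themselves regions. We can therefore use at most one switch per s-box. An ℓ-box then meets at most max(1, ℓ²/s²) ≤ Cη^(1/2)ℓ reversed switches. All regions remain optimal, and

|q(ℓ-box)| ≤ Cη^(1/2)ℓ,  |q(any horizontal run of blocks)| ≤ 4.  (9)

Retain all plaquettes of positive mass. Let x be a plaquette near Λ that lies in no region. Apply Lemma 3 to the part in Λ of all regions meeting S(x,D/2). Distinct regions do not touch, so the configuration there is optimal. The hypothesis holds by (3) for r ≤ D and by (R1) for larger r. Thus

μ(S(x,r)) ≤ κr for r ≤ D/2.  (10)

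In particular no retained plaquette touches the exterior of its region, so the frozen data are consistent.

Call a side *stiff* if it belongs to a region or lies within distance 4/t of a lone vacancy. All frozen sides are stiff. Allow the interval [−1/2,1/2] on unfrozen stiff sides and [b−t, b+t] on the other unfrozen sides. Since b is divergence-free, Hoffman's condition for U follows from

|q(U)| + F(U) ≤ tn,  n = |∂U|.  (11)

It suffices to treat U bounded by one simple curve, since the conditions for a set with holes follow from those for the holes and the filled set. There are three cases.

(i) *U⁺ lies in one region.* All sides of ∂U are stiff, and the configuration of that region shows that Hoffman's condition holds.

(ii) *U⁺ contains a plaquette in no region, and n ≤ D/2.* By (10), μ(U⁺) ≤ κn. If this mass is positive, (4) and (6) give (11). If it is zero, then q(U) = 0, and (11) holds when n ≥ 4/t, by (5), or when no side is frozen. In the remaining situation the curve is shorter than 4/t and touches a lone vacancy. All its sides are then stiff and at most two are frozen, so zero outflow is allowed.

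(iii) *n > D/2.* Decompose U into the maximal dyadic boxes of side between D and M that it contains, and a remainder. A maximal box of side ℓ < M has a parent crossed by the curve, so there are at most Cn/ℓ of them. The blocks form at most Cn/M horizontal runs. The remainder, and the retained plaquettes adjoining the curve, lie in at most Cn/D boxes of side D. Using (9), (5) and the mass bound for D-boxes,

|q(U)| + F(U) ≤ Cη^(1/2) ln(1/ε) n + tn/2.

This gives (11) for small ε.

A real flow B^b therefore exists. There is also a solution B* with values ±1/2 and the same charges and frozen sides, which we fix independently of b. The difference is divergence-free, so B^b = B* + curl ψ for a function ψ on the z₄ vertices. Set

B = B* + curl ⌊ψ⌋.

If ψ(u) − ψ(v) lies between two integers, so does ⌊ψ(u)⌋ − ⌊ψ(v)⌋. Hence B takes the values ±1/2 and respects the frozen sides. It defines a spin configuration with h_P = 0 off the retained set. This configuration attains (8), so it is an exact ground state.

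Finally, the fluxes of B and B^b through a segment differ by at most 1. We have |B^b − b| ≤ t on sides that are not stiff, and |B^b − b| ≤ 1 on stiff ones. On a straight segment of ℓ ≥ D sides, lone vacancies make at most (9/t)(ℓ/r₀ + 2) sides stiff. Regions make at most Cηℓ sides stiff, by (R1) and the diameter bound. The total error is at most 1.09tℓ + Cηℓ + C ≤ θℓ. ∎

Theorem 2 supplies the zero modes by which Ref. [9] characterized the ice. Take the states B⁺ and B⁻ for opposite uniform fields of magnitude 1/2 − θ along an axis. Write B⁺ − B⁻ = curl φ with φ integer-valued. For every integer j, the flux B⁻ + curl min(φ,j) lies between B⁻ and B⁺ on each side, so it too is a ground state.

Successive values of j differ by reversing the side islands at all vertices with φ > j, with the central islands readjusted. Two vertices at distance ℓ ≥ ε^(−2) along a lattice line transverse to the field are therefore separated by at least **(1−4θ)ℓ disjoint domain walls of exactly zero energy**. The clean ice has at most ℓ. For small θ, a wall in the middle of this family reverses about half the array.

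One feature of the clean ice is lost. Reversing one more switch leaves all our estimates valid, so the net flux out of any square of side ε^(−16) in Λ varies among ground states. The disordered ice is a conductor of emergent charge.

These results fix the two ends of the phase diagram. Theorem 1 gives a Néel solid in a neighbourhood of f = T = 0. For f near 1 and T = 0, Theorem 2 has three consequences.

(a) *Independent vacancies.* By a union bound, an array with L ≤ exp(ε^(−a)) is regular with probability at least 1 − exp(−ε^(−a)). Since a may exceed 4/3, the ice outlives the Imry–Ma length.

(b) *Arrays of every size.* Condition the disorder on regularity. Each bad event has probability at most p = exp(−4ε^(−a)) and shares variables with at most 80 others. By the conditional Lovász local lemma [16], applied with weights 2p, the conditioning is possible for every L. It multiplies the probability of any event in one block by at most (1−2p)^(−81). The conditioned ensemble thus agrees with the independent one on each block to within exp(−ε^(−a)) in total variation, and it is an exact ice for all L.

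(c) *Independent vacancies, L → ∞.* Tile the array by squares of side ⌊exp(ε^(−a′))⌋, with a < a′ < 2. Use Theorem 2 with exponent a′ in the regular tiles, and any ground state in the others. The sum of the tile minima is a lower bound on H, and pasting costs a bounded amount per seam plaquette. Every uniform flux allowed in Theorem 2 is therefore attained on average, to within 2θ, at an energy at most exp(−ε^(−a)) per plaquette above the ground state.

Several questions remain open. For independent vacancies and L → ∞, we have not shown that the error in (c) is exactly zero. Our thresholds in f are far from the numerical estimates of Ref. [9], and we prove nothing about the intervening glass. Theorem 2 also concerns the set of ground states, rather than the correlations in their uniform average.

The mechanism does not depend on the type-II energy being exactly 2. The proofs hold for any value in [2,3), with 15 replaced by 13 plus that value. A switch occupies only sixteen plaquettes, so it could be written into an array deliberately and its two charge states imaged directly.

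**Data Availability.** This work is analytical; no data or simulations were generated.
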